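\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ppad}{\mathsf{PPAD}}
\newcommand{\ssg}{\mathsf{SimSG}}
\newcommand{\tbsg}{\mathsf{TBSG}}
\newcommand{\otbsg}{\mathsf{O}\textrm{-}\mathsf{TBSG}}
\newcommand{\pc}{\mathsf{PureCircuit}}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\PUR}{\mathsf{PURIFY}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\ba}{\mathbf{a}}

\title{A Short Proof that Turn-Based General-Sum\\
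Stochastic Games are PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin, Muthukumar and Sidford that computing an
approximate stationary Nash equilibrium (NE) of a discounted turn-based stochastic game
is $\ppad$-complete, even when each player controls one state. Our hard game is played
on the nodes of a Pure-Circuit instance, and each player either stops the play or moves
it to one of her inputs. The analysis uses the signs of the rewards and never bounds the
tail of a discounted sum, so the same deterministic game works for every discount factor
$\gamma$, at accuracy $\gamma/24$. We also give a short proof of membership in $\ppad$,
which covers games with simultaneous moves.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a stochastic game~\cite{Sha53}, several players jointly steer a Markov chain, and each
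collects her own discounted rewards. A Nash equilibrium (NE) in stationary strategies
always exists~\cite{Fin64,Tak64}. With simultaneous moves ($\ssg$s), finding one is at
least as hard as solving a normal-form game. That observation says nothing about
turn-based games ($\tbsg$s), in which only one player acts at each state.

Jin, Muthukumar and Sidford~\cite{JMS23} showed that the turn-based problem is
nevertheless $\ppad$-complete. Their hardness result holds at a single constant accuracy
for all $\gamma\in[1/2,1)$, in games where each player controls one state ($\otbsg$s).
The simplest hardness proof for $\tbsg$s that we know of is due to Hansen and
Nie~\cite{HN25}. Both proofs encode a circuit, treat the rewards collected after the play
leaves a gate as an error term, and arrange for this error to be small. We ask,
``\emph{can the gates be simulated with no such error term?}''

\paragraph{Hardness from signs:}
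They can. Let each player have the option of ending the game with payoff zero, and pay her
only at the inputs of her gate. In the two cases where her choice matters, all the expected
rewards she can meet after moving have the same sign. Later rounds then only add to her
incentive, however much they weigh. One lemma, with one short argument for each sign,
handles every gate and every discount factor. Table~\ref{tab:compare} compares the three
proofs.

\paragraph{Membership from projections:}
For the upper bound we take one projected step in the direction of the action values. The
optimality condition of the projection shows at once that approximate fixed points have
small Bellman error.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{JMS23} & \cite{HN25} & This paper\\
\hline\hline
Source problem & generalized circuits & bipartite $\pc$ & $\pc$\\
\hline
Gate analyses & six arithmetic gadgets & one per gate type & one lemma\\
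\hline
Later rounds & damped by long paths & bounded by a tail sum & no bound needed\\
\hline
Range $\gamma\in[1/2,1)$ & a further reduction & stated for $\gamma=1/2$ & the same game\\
\hline
Players & one per state & two & one per state\\
\hline
\end{tabular}
\caption{Ingredients of the hardness proofs. Two players are treated in
Appendix~\ref{app:two}.}
\label{tab:compare}
\end{table}

\paragraph{Paper organization:}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:overview} states the results, and
Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:found} records two
standard lemmas. Membership is proved in Section~\ref{sec:member} and hardness in
Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games.}
A $\ssg$ has a finite state set $\calS$ and a discount factor $\gamma\in(0,1)$. At state
$s$, each player $i$ who \emph{controls} $s$ picks an action from a finite set
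$\calA_{i,s}$. The joint action $\ba$ gives every player $j$ a reward
$r_{j,s,\ba}\in[-1,1]$, and the next state is drawn from a distribution $p_{s,\ba}$. All
data are rational and listed explicitly. We write $A=\sum_{i,s}|\calA_{i,s}|$ and
$H=1/(1-\gamma)$. In a $\tbsg$ each state has one controller. In an $\otbsg$, in addition,
each player controls exactly one state, and we name her after it.

\paragraph{Strategies and values.}
A (stationary) \emph{strategy} $\pi$ consists of a distribution $\pi_{i,s}$ on
$\calA_{i,s}$ for each state $s$ and each of its controllers $i$. The strategies form a
product of simplices $\calX\subseteq[0,1]^A$. The \emph{values} and \emph{action values} of
player $i$ are
\[
V_i^\pi(s)=\mathbb{E}\Big[\sum_{t\ge0}\gamma^t r_{i,s^t,\ba^t}\Bigm| s^0=s\Big],
\qquad
Q_i^\pi(s,a)=\mathbb{E}_{\ba\sim\pi_s}\big[r_{i,s,\ba}+\gamma\,p_{s,\ba}^\top V_i^\pi
\bigm| a_i:=a\big],
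\]
where $a_i:=a$ means that her action is replaced by $a$. If $i$ controls $s$, then
$V_i^\pi(s)=\sum_a\pi_{i,s}(a)Q_i^\pi(s,a)$. Let $V_i^*(s)$ be the largest value she can get
from $s$ by changing her own policy. The dependence of $V_i^*$ on the other players'
policies $\pi_{-i}$ is left implicit.

With $\pi_{-i}$ fixed, player $i$ faces a Markov decision process. Hence one stationary
policy attains $V_i^*$ at all states, and $V_i^*$ satisfies the Bellman optimality
equation~\cite[Chapter~6]{Put94}.

\paragraph{Nash equilibrium.}
Call $V_i^*(s)-V_i^\pi(s)\ge0$ the \emph{regret} of $i$ at $s$. A strategy is
\begin{itemize}
\item a \emph{perfect $\eps$-NE} if every regret is at most $\eps$;
\item a \emph{uniform $\eps$-NE} if each player's regret, averaged over $\calS$, is at most
$\eps$;
\item an \emph{$\eps$-NE of an $\otbsg$} if each player's regret at her own state is at
most $\eps$.
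\end{itemize}
In~\cite{JMS23} the second notion is used for general $\ssg$s and the third for
$\otbsg$s, including in the hardness theorem. The first notion implies the other two.
Since regrets are non-negative, a uniform $(\eps/|\calS|)$-NE is a perfect $\eps$-NE.

\section{Overview of results and techniques}\label{sec:overview}

\subsection{Complexity of NE in \texorpdfstring{$\ssg$s}{SimSGs}}

\begin{theorem}[Membership]\label{thm:member}
Given a $\ssg$ and a rational $\eps>0$, computing a perfect $\eps$-NE is in $\ppad$. Both
$\eps$ and $\gamma$ may be given in binary.
\end{theorem}

We apply Brouwer's theorem to the map that adds the action values to $\pi$ and projects the
result back onto $\calX$.

\subsection{Complexity of NE in \texorpdfstring{$\tbsg$s}{TBSGs}}

\begin{theorem}[Hardness]\label{thm:hard}
For every rational $\gamma\in(0,1)$, computing a $(\gamma/24)$-NE of a $\gamma$-discounted
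$\otbsg$ is $\ppad$-hard. This holds even if transitions are deterministic, each player has
at most three actions, and each player has non-zero rewards at no more than two states.
\end{theorem}

The bit of a circuit node is the probability that its player stops. What she earns at an
input is an affine function of that input's bit. If all her inputs are unprofitable, every
round she stays in the game is a loss, so she stops. If one input is profitable, she can
move there every time, and she never meets the other input because only her own move leads
to it. So she does not stop.

\begin{corollary}[Completeness]\label{cor:main}
For every rational $\gamma\in[1/2,1)$ and $0<\eps\le1/48$, computing an $\eps$-NE of a
$\gamma$-discounted $\otbsg$ is $\ppad$-complete. So is computing a perfect $\eps$-NE, or a
uniform $(\eps/|\calS|)$-NE, of a $\gamma$-discounted $\tbsg$ or $\ssg$.
\end{corollary}

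\begin{proof}
Combine the two theorems with the implications at the end of Section~\ref{sec:prelim}.
\end{proof}

These statements contain the completeness results of~\cite{JMS23}: Theorems~3 and~4 of the
arXiv version, whose formal forms are Theorem~7, Theorem~9 and Corollary~3. The hard games
there have two actions per player and rewards at up to four states per player.
Section~\ref{ssec:restrict} brings our games down to two actions as well. The algorithms
of~\cite{JMS23} for localized rewards are a separate topic, which we do not revisit.

\section{Related work}\label{sec:related}

\paragraph{Hardness of turn-based games:}
Hardness was proved independently in~\cite{JMS23} and, for two players, by Daskalakis,
Golowich and Zhang~\cite{DGZ23}. Both reduce from generalized circuits~\cite{Rub18}.
Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM24} then introduced $\pc$ as a
more convenient source problem. Hansen and Nie~\cite{HN25} used it to give a much simpler
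reduction to two-player games with $\gamma=1/2$. Farina, Kontogiannis, Panageas and
Pollatos~\cite{FKPP26} use similar gadgets, with $\gamma=1/16$, for single-controller games.

The closest work is~\cite{HN25}, and we take from it both the source problem and the layout
in which an output state chooses between moving toward its inputs and an absorbing
outcome. Implementing $\PUR$ by two staggered thresholds goes back to~\cite{DFHM24}. The
analyses in~\cite{HN25,FKPP26} enclose the value of each input state in an interval, using
the smallness of $\gamma$, and fit the rewards of auxiliary states between those intervals.
Our contribution is the sign argument of Lemma~\ref{lem:sign}, which makes the intervals,
the auxiliary states and the restriction on $\gamma$ unnecessary. It relies on having one
player per state, which is the setting of~\cite{JMS23}.

\paragraph{Membership:}
Membership was shown by Deng, Li, Mguni, Wang and Yang~\cite{DLMWY23} and in~\cite{JMS23},
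using versions of Nash's map. We follow the second proof of~\cite{JMS23} in working with
Bellman errors. We replace Nash's map, and the case analysis that accompanies it, by the
projection map. That map is classical for variational inequalities and was used for
normal-form games by G\"ul, Pearce and Stacchetti~\cite{GPS93}.

\section{Foundational properties of \texorpdfstring{$\ssg$s}{SimSGs}}\label{sec:found}

Both lemmas are standard. The hardness proof needs only Lemma~\ref{lem:bellman}(a).

\begin{lemma}[Bellman conditions]\label{lem:bellman}
Fix a strategy $\pi$ and a player $i$. Let $s$ range over the states she controls and $a$
over $\calA_{i,s}$.
\begin{enumerate}
\item[(a)] $Q_i^\pi(s,a)\le V_i^*(s)$.
\item[(b)] If $\eta\ge0$ and $Q_i^\pi(s,a)\le V_i^\pi(s)+\eta$ for all $s$ and $a$, then her
regret is at most $H\eta$ at every state.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $V_i^\pi\le V_i^*$ and the optimality equation. For (b), let $r'$ and
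$P'$ be her reward vector and the transition matrix when she plays an optimal policy. The
hypothesis gives $r'+\gamma P'V_i^\pi\le V_i^\pi+\eta$ in every coordinate. (At states she
does not control, the left side equals $V_i^\pi$.) Subtracting this from
$r'+\gamma P'V_i^*=V_i^*$ shows that her largest regret $R$ satisfies $R\le\eta+\gamma R$.
\end{proof}

\begin{lemma}[Sensitivity]\label{lem:lip}
We have $|Q_i^\pi(s,a)|\le H$ and
$|Q_i^\pi(s,a)-Q_i^{\pi'}(s,a)|\le AH^2\|\pi-\pi'\|_\infty$.
\end{lemma}

\begin{proof}
Let $\eta=\|\pi-\pi'\|_\infty$ and $D=\|V_i^\pi-V_i^{\pi'}\|_\infty$. Both $V_i^\pi(s)$ and
$Q_i^\pi(s,a)$ are averages, over a product distribution on $\ba$, of the quantity
$r_{i,s,\ba}+\gamma p_{s,\ba}^\top V_i^\pi$, which is at most $1+\gamma H=H$ in absolute
value. Passing to $\pi'$ changes the distribution by at most $A\eta$ in $\ell_1$ and the
quantity by at most $\gamma D$. So either average changes by at most $AH\eta+\gamma D$. For
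the values this gives $D\le AH^2\eta$, and therefore $AH\eta+\gamma D\le AH^2\eta$.
\end{proof}

\section{Membership of \texorpdfstring{$\ssg$s in $\ppad$}{SimSGs in PPAD}}
\label{sec:member}

We use the following standard form of Brouwer's theorem.

\begin{fact}[{\cite[Proposition~2.2]{EY10}}]\label{fact:brouwer}
Suppose that each instance of a problem specifies a polytope $\calX$, by rational
inequalities computable in polynomial time, and a map $F:\calX\to\calX$. Suppose that $F$
has rational values computable in polynomial time at rational points, and has a Lipschitz
constant of polynomial bit length. Then, given an instance and a rational $\delta>0$ in
binary, finding $\pi\in\calX$ with $\|F(\pi)-\pi\|_\infty\le\delta$ is in $\ppad$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Let $F(\pi)_{i,s}$ be the Euclidean projection of $\pi_{i,s}+Q_i^\pi(s,\cdot)$ onto the
simplex over $\calA_{i,s}$. The values solve a linear system, and projecting onto a simplex
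amounts to sorting and thresholding, so $F$ is computable exactly in polynomial time.
Projections are non-expansive in $\ell_2$, so by Lemma~\ref{lem:lip} the map $F$ is
$A(1+AH^2)$-Lipschitz in $\ell_\infty$. Thus Fact~\ref{fact:brouwer} applies.

Let $\|F(\pi)-\pi\|_\infty\le\delta$. Fix $i,s,a$, and put $z=\pi_{i,s}$,
$q=Q_i^\pi(s,\cdot)$ and $y=F(\pi)_{i,s}$. Since $y$ is the projection of $z+q$, the vertex
$e_a$ of the simplex satisfies $\langle z+q-y,\,e_a-y\rangle\le0$. Hence
\[
Q_i^\pi(s,a)-V_i^\pi(s)=\langle q,e_a-y\rangle+\langle q,y-z\rangle
\le\langle y-z,e_a-y\rangle+\langle q,y-z\rangle\le(2+AH)\delta .
\]
For $\delta=\eps/(H(2+AH))$, Lemma~\ref{lem:bellman}(b) shows that $\pi$ is a perfect
$\eps$-NE.
\end{proof}

\section{Complexity results for \texorpdfstring{$\tbsg$s}{TBSGs}}\label{sec:hard}

\subsection{Computing mixed NE is \texorpdfstring{$\ppad$}{PPAD}-hard}\label{ssec:hard}

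\begin{definition}[$\pc$, from~\cite{DFHM24}]
An instance is a finite set of nodes and a set of gates, each on three distinct nodes.
Every node is the output of exactly one gate, and cycles are allowed. A solution gives each
node $v$ a label $b_v\in\{0,1,\bot\}$ so that every gate is satisfied:
\begin{itemize}
\item A $\NOR$ gate has two inputs and one output. If some input is $1$, the output is $0$.
If both inputs are $0$, the output is $1$.
\item A $\PUR$ gate has one input and two outputs. At least one output is in $\{0,1\}$. If
the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
\end{definition}

\begin{fact}[{\cite[Theorem~2.1]{DFHM24}}]\label{fact:pc}
Finding a solution of $\pc$ is $\ppad$-complete.
\end{fact}

As is well known (see~\cite{DFHM24} or~\cite[Lemma~5]{Csa26}), we may assume that
\emph{each node is an input of at most one gate}. Indeed, if $k\ge2$ gates read $u$, feed
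$u$ into a binary tree of $\PUR$ gates with $k$ leaves, and let each gate read its own
leaf. A label $0$ or $1$ at $u$ is copied to all the leaves, and an input labelled $\bot$
imposes no condition. So a solution of the new instance restricts to one of the old.

\paragraph{The game:}
Let $\In(v)$ be the set of inputs of the gate that outputs $v$. The states are the nodes,
together with an absorbing sink that has no rewards and belongs to an idle player.
\begin{itemize}
\item \textbf{Actions.} At state $v$, player $v$ either \emph{stops}, which leads to the
sink, or \emph{moves} to a node of her choice in $\In(v)$.
\item \textbf{Rewards.} At each state $u\in\In(v)$, player $v$ receives $f_v(1)$ if player
$u$ stops and $f_v(0)$ if player $u$ moves. Here $f_v$ is the affine function in
Table~\ref{tab:rewards}. She receives nothing at any other state.
\end{itemize}
This is an $\otbsg$ of the form promised in Theorem~\ref{thm:hard}, and it can be built in
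polynomial time.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Node $v$ & $f_v(x)$ & $f_v(x)\ge1/4$ when & $f_v(x)\le-1/4$ when\\
\hline\hline
Output of $\NOR$ & $2x-1$ & $x\ge5/8$ & $x\le3/8$\\
\hline
First output of $\PUR$ & $(1-3x)/2$ & $x\le1/6$ & $x\ge1/2$\\
\hline
Second output of $\PUR$ & $(2-3x)/2$ & $x\le1/2$ & $x\ge5/6$\\
\hline
\end{tabular}
\caption{The reward functions. Each maps $[0,1]$ into $[-1,1]$.}
\label{tab:rewards}
\end{table}

Given a strategy $\pi$, let $x_u$ be the probability that player $u$ stops. Each visit to
$u\in\In(v)$ pays player $v$ the amount $f_v(x_u)$ in expectation. Thus
\begin{equation}\label{eq:value}
V_v^\pi(v)=\sum_{u\in\In(v)}N^\pi(u)\,f_v(x_u),
\quad\text{where}\quad
N^\pi(u)=\sum_{t\ge0}\gamma^t\Pr[s^t=u\mid s^0=v]\ \ge\ 0 .
\end{equation}
Since $v\notin\In(v)$, a deviation by player $v$ changes only the weights $N^\pi(u)$.

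\begin{lemma}[Sign lemma]\label{lem:sign}
Let $\pi$ be an $\eps$-NE with $\eps=\gamma/24$, and let $v$ be a node.
\begin{enumerate}
\item[(a)] If $f_v(x_u)\le-1/4$ for every $u\in\In(v)$, then $x_v\ge5/6$.
\item[(b)] If $f_v(x_u)\ge1/4$ for some $u\in\In(v)$, then $x_v\le1/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The play is in $\In(v)$ at time $1$ with probability $1-x_v$, so the weights
in~\eqref{eq:value} sum to at least $\gamma(1-x_v)$. Hence
$V_v^\pi(v)\le-\gamma(1-x_v)/4$. Always stopping yields $0$, so $\gamma(1-x_v)/4\le\eps$,
that is, $x_v\ge5/6$.

(b) Suppose that player $v$ deviates and always moves to $u$. Then $u$ has weight at least
$\gamma$ in~\eqref{eq:value}. If her gate has another input, then it is a $\NOR$ gate, $v$
is its only output, and no other gate reads that input. So that input can be entered only
from $v$, and it now has weight $0$. This shows that $V_v^*(v)\ge\gamma/4$.

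Under $\pi$, stopping has action value $0$, and every move has action value at most
$V_v^*(v)$ by Lemma~\ref{lem:bellman}(a). So $V_v^\pi(v)\le(1-x_v)V_v^*(v)$, which gives
\begin{equation}\label{eq:stop}
x_v\,V_v^*(v)\le V_v^*(v)-V_v^\pi(v)\le\eps .
\end{equation}
Therefore $x_v\le4\eps/\gamma=1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a $(\gamma/24)$-NE, set $b_v=0$ if $x_v\le1/6$, set $b_v=1$ if $x_v\ge5/6$, and set
$b_v=\bot$ otherwise. We check the gates using Lemma~\ref{lem:sign} and
Table~\ref{tab:rewards}.

At a $\NOR$ gate, if some input is $1$ then the output is $0$ by~(b). If both inputs are
$0$ then the output is $1$ by~(a).

At a $\PUR$ gate with input $u$, both outputs are $0$ if $x_u\le1/6$, and both are $1$ if
$x_u\ge5/6$. Moreover, the first output is $1$ if $x_u\ge1/2$, and the second is $0$ if
$x_u\le1/2$. So one of them is always in $\{0,1\}$.

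Thus $b$ is a solution, and the theorem follows from Fact~\ref{fact:pc}.
\end{proof}

\subsection{Further restrictions}\label{ssec:restrict}

\begin{proposition}[Two actions]\label{prop:binary}
Theorem~\ref{thm:hard} holds with at most two actions per player, at accuracy
$\eps=\gamma^2/28$.
\end{proposition}

\begin{proof}
For each $\NOR$ output $v$, add a state $v'$ whose player has the same rewards as player
$v$. Player $v$ now stops or moves to $v'$, and player $v'$ chooses which node of $\In(v)$
comes next. It suffices to reprove Lemma~\ref{lem:sign} for these nodes $v$, since its
proof is unchanged for the others.

In case (a), the inputs are reached one step later, so $\gamma^2(1-x_v)/4\le\eps$ and
$x_v\ge6/7$. In case (b), player $v'$ can secure $\gamma/4$ by always choosing $u$, exactly
as before. Hence $V_v^\pi(v')=V_{v'}^\pi(v')\ge\gamma/4-\eps$. By
Lemma~\ref{lem:bellman}(a), $V_v^*(v)\ge\gamma(\gamma/4-\eps)\ge6\eps$, and~\eqref{eq:stop}
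gives $x_v\le1/6$.
\end{proof}

Replacing every reward $r$, including the zero rewards, by $(1+r)/2$ halves all regrets. So
both hardness results also hold for non-negative rewards, at half the accuracy, if rewards
may be paid at every state.

\appendix
\section{Two players}\label{app:two}

Nothing above depends on this appendix. It shows that the same stop-or-move game also gives
two-player hardness, first proved in~\cite{DGZ23}. A player who controls many states meets
rewards of both signs, so here we do use a tail bound, together with the alternation idea
of~\cite{HN25}. Our games have three actions at some states, whereas those of~\cite{HN25}
have two.

\begin{proposition}
Computing a perfect $(1/96)$-NE of a two-player $\tbsg$ with $\gamma=1/2$ and deterministic
transitions is $\ppad$-hard.
\end{proposition}

\begin{proof}
Start from an instance in which each node is read by at most one gate. For each node $u$,
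add a node $\bar u$ and a \emph{copy gate}, which requires $b_{\bar u}=b_u$ whenever
$b_u\in\{0,1\}$. The gate that read $u$ now reads $\bar u$. Use the states and actions of
Section~\ref{ssec:hard}. Player~1 controls the old nodes and the sink, and player~2 controls
the new nodes, so the players alternate until the sink is reached.

At a node $u$, the player who does not control $u$ receives $\sigma_u$ if the controller
stops and $-\sigma_u$ otherwise. Here $\sigma_u=1$ if $u$ is read by a $\NOR$ gate, and
$\sigma_u=-1$ otherwise. The controller receives $\theta_u$ for stopping and $0$ for moving.
We set $\theta_u$ to $1/8$ and $-1/8$ at the two outputs of each $\PUR$ gate, and to $0$
elsewhere.

From a state she controls, a player's value is at most
$\frac12+\frac18+\frac1{32}+\dots=\frac23$ in absolute value. (Her own stop at time $t$
replaces terms totalling $\frac23\,2^{-t}$ by one of size at most $\frac18\,2^{-t}$.) So if
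player $i$ does not control the node $u$, then
\begin{equation}\label{eq:tail}
\big|V_i^\pi(u)-\sigma_u(2x_u-1)\big|\le 1/3 .
\end{equation}

Let $\pi$ be a perfect $(1/96)$-NE. Set $b_v=0$ if $x_v\le1/8$, set $b_v=1$ if
$x_v\ge7/8$, and set $b_v=\bot$ otherwise. At a node $v$ controlled by $i$, stopping has
action value $\theta_v$, and the best move has action value
$m_v=\max_{u\in\In(v)}V_i^\pi(u)/2$. By Lemma~\ref{lem:bellman}(a), her regret at $v$ is at
least $x_v(m_v-\theta_v)$ and at least $(1-x_v)(\theta_v-m_v)$. Hence $b_v=0$ if
$m_v\ge\theta_v+1/12$, and $b_v=1$ if $m_v\le\theta_v-1/12$.

If $b_u\in\{0,1\}$, then by~\eqref{eq:tail} the number $V_i^\pi(u)/2$ has the sign of
$\sigma_u(2b_u-1)$, and its absolute value is at least
$\frac12(\frac34-\frac13)=\frac18+\frac1{12}$. This gives every gate condition that is
triggered by inputs in $\{0,1\}$. Finally, the two outputs of a $\PUR$ gate have the same
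$m_v$, which lies at distance at least $1/8$ from one of $\pm1/8$. So one of these outputs
is in $\{0,1\}$, and $b$ restricts to a solution of the original instance.
\end{proof}

\end{document}
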